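\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\CP{{\mathbb{CP}}}
\def\K{{\mathbb K}}\def\bS{{\mathbb S}}
\def\cA{{\mathcal A}}\def\cE{{\mathcal E}}\def\cH{{\mathcal H}}\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}\def\m{{\mathfrak m}}
\def\Gt{\widetilde G}\def\ul{\underline}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Few fixed points or large first Chern class]{Hamiltonian circle actions with few fixed points or large first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact symplectic $2n$-manifold with $c_1=N[\omega]$ carry a Hamiltonian circle action with isolated fixed points. We prove that if there are fewer than $2N$ fixed points, or if $N>(3n+2)/4$, then the integral cohomology ring, the total Chern class and the weights are those of a linear action on a projective space or a quadric. Both inequalities fail to suffice in the case of equality. For actions with $n+2$ fixed points, this weakens the hypothesis $N=n$ in a theorem of H.~Li to $N>n/2+1$.
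\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected compact symplectic manifold of dimension $2n\geq 6$, with a Hamiltonian circle action whose fixed points are isolated. Throughout, $[\omega]$ is a primitive integral class and $c_1(M)=N[\omega]$. If $b_2(M)=1$, for instance if there are $n+1$ or $n+2$ fixed points, this only normalizes $\omega$.

We call $M$ {\bf standard} if its integral cohomology ring, its total Chern class and its weights at all the fixed points agree with those of a linear circle action on $\CP^n$ or on the quadric $\Gt_2(\R^{n+2})$. H.~Li proved that $M$ is standard if it has $n+1$ fixed points and $N\in\{n,n+1\}$ \cite{L2}, or if it has $n+2$ fixed points and $N=n$ \cite{L}. We relax the hypothesis on $N$ and the hypothesis on the number of fixed points together.

\begin{theorem}\label{main}
Assume that one of the following holds.
\begin{enumerate}
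\item[(a)] There are fewer than $2N$ fixed points. More generally, $b_{2j}(M)=1$ for some $j$ with $n-N<j<N$.
\item[(b)] $N>(3n+2)/4$.
\end{enumerate}
Then $N\in\{n,n+1\}$, there are at most $n+2$ fixed points, and $M$ is standard.
\end{theorem}

In (b) nothing is assumed about the number of fixed points or the Betti numbers. In the setting of \cite{L} we obtain the following.

\begin{theorem}\label{almost}
Assume there are exactly $n+2$ fixed points $P_0$, \dots, $P_{\frac n2}$, $P_{(\frac n2)'}$, \dots, $P_n$, ordered by the moment map $\phi$. The following are equivalent.
\begin{enumerate}
\item $N>n/2+1$.
\item $N=n$.
\item $\phi(P_{n-1})-\phi(P_0)=\phi(P_n)-\phi(P_1)$, and this number is a weight.
\item $M$ is standard.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows from Propositions~\ref{index} and \ref{count} and Li's theorems. None of the three strict inequalities in these theorems can be made weak; see Example~\ref{sharp}. By \cite{KO}, a Fano manifold which has a $\C^*$-action with isolated fixed points and satisfies (a) or (b) is biholomorphic to $\CP^n$ or to a quadric.

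Hattori \cite{H} treats $N=n+1$ and $N=n$ for almost complex manifolds with a prescribed number of fixed points. Sabatini \cite{S} proves $N\le n+1$ and computes Chern numbers for large $N$; see also \cite{L3}. Restrictions on Betti numbers in the presence of a toric $1$-skeleton are found in \cite{GHS,Ch}. Holmes \cite{Ho} uses Gromov--Witten theory to determine the GKM graph of a Hamiltonian GKM space of pseudoindex at least $n$, without prescribing the number of fixed points. Theorem~\ref{main} needs only a circle, and its hypotheses allow $N$ to be far below $n$.

We do not know whether our thresholds are optimal in every dimension. In analogy with Hartshorne's conjecture on complete intersections, one may hope that $N>(2n+4)/3$ suffices in (b). We do not prove this, and we do not determine the diffeomorphism type of $M$.

Our main tool is the shift operator on equivariant quantum cohomology, in the form given by Iritani \cite{I}. Reading quantum cohomology as a system of difference equations is the viewpoint of \cite{I2}. Equation (\ref{lag}) is a case of the Lagrangian property in \cite{GMP}, and Lemma~\ref{split} adapts the usual formal splitting of the quantum connection. Proposition~\ref{index} borrows ideas from the Ore--Sato theorem and from Landau's criterion for ratios of factorials.

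Section~\ref{basic} contains examples and the quoted results. In Section~\ref{spec} we show that the spectrum of the quantum cohomology ring consists of rational sheets. In Section~\ref{diff} we pass to difference equations, and in Section~\ref{dec} we show that these do not couple different sheets. In Section~\ref{end} we solve them on one sheet and prove the theorems.

\section{examples and basic results}\label{basic}

\begin{example}\label{sharp}
A generic circle in a maximal torus acts on the first three manifolds below with isolated fixed points. The last one is the smooth section $p_{03}=p_{12}$, $p_{04}=p_{13}$ of $G_2(\C^5)$. On it we use the circle acting on $\C^5$ with weights $(0,1,3,4,5)$.
\[
\begin{array}{l|ccc}
 & n & N & |M^{S^1}|\\ \hline
G_2(\C^5) & 6&5&10\\
SO(10)/U(5) & 10&8&16\\
Sp(3)/U(3) & 6&4&8\\
\text{the quintic del Pezzo fourfold} & 4&3&6
\end{array}
\]
None is standard, and all have $2N$ fixed points. The first two have $N=(3n+2)/4$. The last two have $n+2$ fixed points and $N=n/2+1$.
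\end{example}

The first condition in (a) implies the second. If $N>n$, take $j=0$. Otherwise $b_{2j}\ge1$ for $0\le j<N$, and $b_{2j}+b_{2j+2N}\geq2$ for $0\le j\le n-N$. Since the Betti numbers add up to $|M^{S^1}|<2N$, one of the remaining $b_{2j}$ with $j<N$ equals $1$.

From now on we assume (a) or (b). Either gives $2N\geq n+2$. We put
\[c=n+1-N,\]
so that (b) reads $N\geq3c$.

For a fixed point $P$, let $\Lambda_P$ be the product of its weights and $Na_P$ their sum. We call $a_P$ the {\bf level} of $P$. Up to sign and an additive constant, it is the value of the moment map. The largest level $a$ is attained only at the point $P_0$ whose weights $w_1,\dots,w_n$ are all positive. After passing to a finite cover of the circle, and reversing the action if necessary, we may assume that
\begin{equation}\label{norm}
a_P\in\Z\quad\text{and}\quad |a_P|\le a\qquad\text{for all }P.
\end{equation}

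All degrees are half the cohomological ones. Let $\cH=\bigoplus\cH^j=H^*_{S^1}(M;\C)$, and let $\gamma_i$ be a homogeneous basis of $\cH$ over $\C[t]$. Put $x=c_1^{S^1}(M)/N$, so that $x|_P=a_Pt$.

Let $*_s$ be the big equivariant quantum product at $\sum s_i\gamma_i$, where a curve of area $d$ is weighted by $q^d$, and write $*=*_0$. We give $q$ degree $N$, $\hbar$ degree $1$, and $s_i$ degree $1-\deg\gamma_i$. On $\cE=\cH[q,\hbar][[s]]$ we have the commuting operators
\[z=\hbar q\partial_q+x*_s,\qquad D_i=\hbar\partial_{s_i}+\gamma_i*_s.\]
Let $\tau$ be the substitution $t\mapsto t-\hbar$. For $w>0$ put
\[[w]=\prod_{i=0}^{w-1}(wt-i\hbar).\]

\begin{proposition}[{\cite[Theorem 3.14 and its corollaries]{I}}]\label{shift}
There is an operator $T$ on $\cE$, homogeneous of degree $Na$ and linear over $\C[q,\hbar][[s]]$, with the following properties.
\begin{enumerate}
\item $Tt=(t-\hbar)T$, $\ Tz=(z-a\hbar)T$, and $TD_i=D_iT$.
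\item At $s=0$, $T$ becomes invertible when $q$ is inverted.
\item At $s=q=0$, $(T\beta)|_{P_0}=[w_1]\cdots[w_n]\,\tau(\beta|_{P_0})$.
\end{enumerate}
\end{proposition}

The operator $T$ counts sections of the bundle $M\times_{S^1}S^3\to\CP^1$, and is polynomial in $q$ for degree reasons. The cited theorem says that the fundamental solution of the quantum connection conjugates $T$ to a diagonal operator. Its entry at $P$ is
\[q^{a-a_P}\prod_w\frac{\prod_{i\le0}(wt+i\hbar)}{\prod_{i\le -w}(wt+i\hbar)}\;\tau,\]
where $w$ runs over the weights at $P$. Properties (1) and (3) are read off from this. Property (2) follows by composing with the operator of the reversed action. Iritani works with algebraic varieties, and his proof is a virtual localization computation on the above bundle. The Gromov--Witten axioms and the localization formula that it uses hold for compact Hamiltonian manifolds by \cite{Hi}; the shift operators are set up in that generality in \cite[\S3.4]{Ca}. We put $\bS=q^{-a}T$, which commutes with $z$.

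Tensor products are over $\C[t]$ unless indicated, and $\ul\alpha=\alpha\otimes1-1\otimes\alpha$. For $\alpha\in\cH$, let $A_\alpha$ be the coefficient of $q$ in $\alpha*$. Let $A_{\alpha\alpha}$ be the coefficient of $q$ in the derivative of $\alpha*_s$ in the direction $\alpha$ at $s=0$. Take the coefficient of $q$ in $[x*_s,\alpha*_s]=0$ and in its derivative in the direction $\alpha$. By the divisor axiom,
\begin{equation}\label{wdvv}
[A_x,\alpha\cup]=[A_\alpha,x\cup],\qquad [A_\alpha,\alpha\cup]=[A_{\alpha\alpha},x\cup].
\end{equation}
Since $2N\geq n+2$, we have $x*=x\cup+\,qA_x$. Write
\[A_x\gamma=\sum_i f_i\int_Mg_i\gamma,\qquad \Phi=\sum_i f_i\otimes g_i.\]
The kernel $\Phi$ is symmetric of degree $c$. So we may take $f_i$ and $g_i$ homogeneous and in $F=\bigoplus_{j\le c}\cH^j$.

\section{on the spectrum of the quantum cohomology ring}\label{spec}

The ring $\cO=(\cH[q],*)$ is a free Frobenius algebra over $\C[t,q]$. The curve $\Sigma=\operatorname{Spec}\cO/(t-1)$ is finite and flat over the $q$-line, and its fibre over $q=0$ is the reduced set $M^{S^1}$. Hence $\cO$ is reduced, and the fixed points are smooth points of $\Sigma$ at which $q$ has simple zeros. An element $f\in\cO$ of degree $j$ satisfies a homogeneous monic equation over $\C[t,q]$, so
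\begin{equation}\label{growth}
f=O\big((1+|q|)^{j/N}\big)\quad\text{on }\Sigma.
\end{equation}
Put $\cA=\cO[x^{-1}]$ and $\cR=\C[x^{\pm1},t]$.

\begin{lemma}\label{finite}
Modulo $(s,\hbar)$, $\bS$ is multiplication by a unit $\varsigma\in\cO[q^{-1}]$ of degree $0$, and on $\Sigma$ we have
\begin{equation}\label{lag}
d\log\varsigma=N\,dx-x\,d\log q.
\end{equation}
This form is regular at every pole of $q$. At such a pole, either $x=0$, or $x=\infty$ and $q/x^N$ is finite and nonzero. The $\cR$-module $\cA$ is free of finite rank $r\geq 1$, and $q$ is a unit in $\cA/t$.
\end{lemma}

\begin{proof}
The first claim holds because $\bS$ commutes with the $D_i$. At $s=0$, write $\bS=(\varsigma*+\hbar S_1+\cdots)\tau$ in the basis $\gamma_i$. The coefficient of $\hbar$ in $[z,\bS]=0$ is
\[q\partial_q(\varsigma*)+[x*,S_1]+(\varsigma*)\,\partial_t(x*)=0.\]
Taking diagonal entries in the basis of idempotents at a general $(t,q)$ gives $q\partial_q\log\varsigma=-\partial_tx$. With Euler's relation $t\partial_tx+Nq\partial_qx=x$, this is (\ref{lag}).

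By (\ref{growth}), $\varsigma^{\pm1}$ is bounded at the poles of $q$, so the form is regular there. If $x$ is finite at such a pole, the residue shows that $x=0$. If $x$ has a pole of order $e$, the leading term shows that $q$ has a pole of order $Ne$. In particular, $x=0$ on any component of $\Sigma$ on which $x$ is constant.

It follows that $t/x$ is nonconstant on each component of the open set $\{x\neq0\}$ of the projective curve $\operatorname{Proj}\cO$. It also follows that $t/x$ has a pole at each place missing from that open set. So $t/x$ is a finite flat map from it to the affine line, and $\cA$ is finite and free over $\cR$. Finally, $x$ is nilpotent in $\cO/(t,q)$, so $q$ is a unit in $\cA/t$.
\end{proof}

Let $K\in\cH\otimes\cH$ be the class of the diagonal. Since $\ul x K=0$ for the cup product, in $\cO\otimes\cO$ we have
\begin{equation}\label{bez}
\ul x\,K=\ul q\,\Phi.
\end{equation}
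Let $\delta\in\cO$ be the restriction of $\Phi$ to the diagonal. On the diagonal, (\ref{bez}) gives $K\,dx=\delta\,dq$. Moreover $K(P,P)=\Lambda_P$ at a fixed point $P$. Since $x$ is not locally constant, $\Phi\ne0$, and so $c\geq0$.

\begin{lemma}\label{dual}
Let $\cI\subset\cA\otimes\cA$ be the ideal of the diagonal. An element $\Psi$ satisfies $\Psi\cI\subset(\ul x)$ if and only if $\Psi\in(\ul x,\Phi)$. Moreover, $F$ generates $\cA$ over $\cR$, we have $\Tr_{\cA/\cR}(f/\delta)\in\cR$ for all $f\in\cA$, and $\delta$ is a unit wherever $\cA$ is \'etale over $\cR$.
\end{lemma}

\begin{proof}
Both $\ul x$ and $\ul q$ are nonzerodivisors in $\cI$. Since $\cO$ is Frobenius with Casimir element $K$, the annihilator of $\cI$ modulo $\ul q$ is generated by $K$. Thus the fractions which multiply $\cI$ into $\cA\otimes\cA$ are generated by $1$ and $K/\ul q=\Phi/\ul x$. This is the first claim.

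It says that $\Phi$ generates the annihilator of $\cI$ in $\cA\otimes_\cR\cA$. This annihilator is $\operatorname{Hom}_\cA(\cA^\vee,\cA)$, where $\cA^\vee=\operatorname{Hom}_\cR(\cA,\cR)$. As $\cA$ is Gorenstein, $\cA^\vee$ is an invertible $\cA$-module. So $\Phi$ defines an isomorphism $\cA^\vee\to\cA$, and its image lies in $\cR F$. Where $\cA$ is \'etale, this isomorphism sends $\Tr(f\,\cdot\,)$ to $f\delta$. The remaining claims follow.
\end{proof}

\begin{proposition}\label{sheets}
We have $\cA[t^{-1}]=\cR[t^{-1}]^r$ as algebras, and $\partial_x\cA\subset\cA$. If $r>1$, then $\Phi$ vanishes to second order along the components of $\{\ul x=0\}\subset\operatorname{Spec}(\cA\otimes\cA)$ that are not in the diagonal. In case {\rm(a)}, $\cA=\cR$.
\end{proposition}

\begin{proof}
The ring $\cA/t$ is a direct factor of $(\cO/t)[q^{-1}]$, and it has dimension $r$ in every degree. For $n-N<j<N$, the degree $j$ part of $(\cO/t)[q^{-1}]$ is $H^{2j}(M;\C)$. So (a) gives $r=1$.

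Assume (b), and let $\alpha\in F$ be homogeneous. Let $\Phi_\alpha$ and $\Phi_{\alpha\alpha}$ be the kernels of $A_\alpha$ and $A_{\alpha\alpha}$. By (\ref{wdvv}),
\[\ul\alpha\,\Phi=\ul x\,\Phi_\alpha,\qquad \ul\alpha\,\Phi_\alpha=\ul x\,\Phi_{\alpha\alpha}\qquad\text{in }\cH\otimes\cH.\]
These identities have degree less than $3c\le N$, so they also hold in $\cO\otimes\cO$. Hence $\ul\alpha^2\Phi\in(\ul x^2)$. As $F$ generates $\cA$, we get the second order vanishing.

For any $\alpha\in\cA$, the element $\Psi=\ul\alpha\Phi/\ul x$ of $\cA\otimes\cA$ now vanishes on those components. The ring $\cA\otimes_\cR\cA$ is reduced, so $\Psi\cI\subset(\ul x)$. By Lemma~\ref{dual}, $\Psi\in(\ul x,\Phi)$. On the diagonal $\Psi=\delta\,\partial_x\alpha$, and therefore $\partial_x\alpha\in\cA$.

Thus $\partial_x$ is a connection on the bundle of algebras $\cA/(t-1)$ which respects the product. So $x\colon\Sigma\cap\{x\ne0\}\to\C^*$ is a covering. Each component is a copy of $\C^*$ with a coordinate $u$ such that $x=u^e$. On it
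\[q=\lambda u^{Ne}\prod_i(1-u_i/u),\]
where the $u_i$ are fixed points. Regularity of (\ref{lag}) at $u=\infty$ gives $\sum u_i^j=0$ for $1\le j\le e$.

Suppose $e\geq2$. There is at least one $u_i$, because the zeros of $q$ are simple. The curve $\Sigma$ is real, and the $u_i$ are real points of it. So conjugation preserves the component and acts on it by $u\mapsto\zeta\bar u$. Hence the $u_i$ lie on one real line through $0$, which contradicts $\sum u_i^2=0$. So $e=1$.
\end{proof}

We call the $r$ factors {\bf sheets}. We write $f_k\in\cR$ for the component of $f\in\cA$ on the $k$-th sheet, and $\Phi_{kl}(x,y)$ for the components of $\Phi$. Thus $(x-y)^2$ divides $\Phi_{kl}$ for $k\ne l$. By the argument just given,
\begin{equation}\label{qk}
q_k=\lambda_kx^N\prod_{b\in V_k}(1-bt/x),\qquad \sum_{b\in V_k}b=0.
\end{equation}
Here $V_k$ is the set of levels of the fixed points on the sheet, and these levels are distinct and nonzero. Put $L_k=|V_k|$. Then $L_k\geq N-1$, with equality only if the sheet closes up at a fixed point of level $0$. By Lemma~\ref{dual},
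\[\delta_k=\mu_kx^{c_k}t^{c-c_k},\qquad \mu_k\neq0,\quad c_k\le c.\]
Letting $x\to0$ in (\ref{growth}), we get
\begin{equation}\label{tdeg}
\deg_tf_k\le j\max(1,L_k/N)\qquad\text{for $f\in\cO$ of degree $j$}.
\end{equation}

\begin{lemma}\label{degphi}
Let $L=\max(L_k,L_l)$. If $L\le N$, then $\Phi_{kl}$ is a polynomial in $x,y,t$. If $L>N$, then $\deg_t\Phi_{kl}\le(c-1)L/N$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{tdeg}). If $L>N$, then $q_k(x)-q_l(y)$ has degree $L$ in $t$, while $\deg_tK_{kl}\le nL/N$. Now use (\ref{bez}) and $n-N=c-1$.
\end{proof}

For $\alpha,\beta\in\cH$ and a variable $z$, put
\[G(\alpha,\beta)=\int_M\frac{\alpha\beta}{z-x}=\sum_P\frac{\alpha\beta|_P}{\Lambda_Pt^n(z-a_Pt)}.\]

\begin{lemma}\label{res}
For $\alpha,\beta\in F$ we have $G(\alpha,\beta)=\sum_k\big(\alpha_k\beta_k/\delta_kq_k\big)(z)$.
\end{lemma}

\begin{proof}
Take $\alpha,\beta$ homogeneous of total degree $d\le 2c$, and set $t=1$. Since $\delta\,dq/dx=\Lambda_P$ at $P$, the two sides have the same polar parts at all $z\neq0$. Both are $O(z^{d-n-1})$ at infinity. For the right side, this holds because it is homogeneous and, by Lemmas~\ref{finite} and \ref{dual}, regular along $t=0$.

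Suppose $d\le N$. Then both sides have poles of order at most $\max(c,1)$ at $z=0$. Indeed, if $L_k\geq N$, then $\alpha_k\beta_k/q_k$ is bounded there by (\ref{growth}). If $L_k=N-1$, then $\delta_kq_k$ has a simple zero there. So the two sides agree if also $\max(c,1)<n+1-d$. This settles case (b), and the case $\alpha=\beta=1$ in general.

In case (a), regard $\cH^{j-1}\subset\cH^j$ as spaces of functions on $M^{S^1}$, and extend scalars to $\C(z)$. The quotient $\cH^j/(z-x)\cH^{j-1}$ has dimension $b_{2j}=1$. Since $j<N$, evaluation on the unique sheet at $x=z$ factors through this quotient. Hence $\alpha-\alpha_1(z)\in(z-x)\cH^{j-1}$. Since $j-1+c<n$, the pairing $G$ between $(z-x)\cH^{j-1}$ and $F$ vanishes. So $G(\alpha,\beta)=\alpha_1\beta_1G(1,1)$.
\end{proof}

\section{from the spectrum to difference equations}\label{diff}

Let $\m=(s,\hbar)$, and put
\[\widehat\cE=\varprojlim\,(\cE/\m^j\cE)[z^{-1}],\qquad \cM=\widehat\cE/(s).\]
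From now on the variable $x$ of $\cR$ acts as $z$, and we also call it $z$. By Lemma~\ref{finite}, $\widehat\cE$ is free of rank $r$ over $\cR[[s,\hbar]]$, and $\cM/\hbar=\cA$. Let $\sigma$ be the substitution $z\mapsto z+\hbar$, and let $\vartheta=\tau\sigma^{-a}$. For scalars $f$ we have
\[qf=\sigma^{-1}(f)q,\qquad Tf=\vartheta(f)T.\]
On $\cM_\K=\cM\otimes_{\cR[[\hbar]]}\K$, where $\K=\C(z,t)((\hbar))$, the operator $q$ is invertible, and $\bS f=\tau(f)\bS$.

\begin{lemma}\label{frame}
There is a basis $e_1,\dots,e_r$ of $\cM_\K$ such that $\iota(\alpha)=\sum\alpha_ke_k$ is the natural map on $F$ and extends to an isomorphism $\cA[[\hbar]]\to\cM$. Write $q^{-1}e_k=\sum_lQ_{kl}e_l$ and $\bS e_k=\sum_lS_{kl}e_l$. Then
\begin{equation}\label{Q}
Q_{kl}=\frac{\Phi_{kl}(z+\hbar,z)}{(\delta_kq_k)(z+\hbar)},\qquad \sigma(S)Q=\tau(Q)S.
\end{equation}
Each $\bS e_k$ is a finite combination of the $q^je_l$, $j\in\Z$. The coefficients are rational functions whose denominators are products of factors $t+i\hbar$ and $z-bt+i\hbar$ with $b,i\in\Z$. In particular, $S$ is rational.
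\end{lemma}

\begin{proof}
For $\gamma\in\cH$ we have $z\gamma-x\cup\gamma=qA_x\gamma$ in $\cM$. Apply this to $(z-x\cup)^{-1}\gamma$, which is a combination of the $\gamma_i$ over $\C(z,t)$. We get
\begin{equation}\label{star}
\gamma=\sum_iG(\gamma,g_i)\cdot qf_i\qquad\text{in }\cM_\K.
\end{equation}
Define
\[e_k=(\delta_kq_k)^{-1}\sum_i(g_i)_k\cdot qf_i.\]
By Lemma~\ref{res} and (\ref{star}), $\gamma=\sum\gamma_ke_k$ for $\gamma\in F$. As $F$ generates $\cA$, the map $\iota$ takes values in $\cM$ and is the identity modulo $\hbar$.

Applying $q^{-1}$ to the definition of $e_k$ gives the formula for $Q$. The second equation in (\ref{Q}) says that $\bS$ commutes with $q^{-1}$. Finally, $e_k$ is an $\cR[t^{-1}]$-combination of elements of $F$, and $\bS F\subset\cH[q^{\pm1},\hbar]$. So the last claim follows from (\ref{star}).
\end{proof}

\begin{lemma}\label{split}
Let $\cR'$ be $\cR$ or $\cR[t^{-1}]$, and assume $\cA\otimes_\cR\cR'=(\cR')^r$. There is a matrix $\rho$ with zero diagonal, and with entries $\rho_{kl}\in\hbar q_l\cR'[[\hbar]]$ homogeneous of degree $0$, such that $q$ and $\bS$ are diagonal in the basis $e_k+\sum_l\rho_{kl}e_l$.
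\end{lemma}

\begin{proof}
If $\cR'=\cR[t^{-1}]$, invert $t$ as well as $z$ in the definition of $\widehat\cE$. Choose $u_i\in\cR'$ of degree $-\deg\gamma_i$ such that $\sum u_i\gamma_i=(1,2,\dots,r)$, and put $D=\sum u_iD_i$. On $\m^j\widehat\cE/\m^{j+1}\widehat\cE$, the operator $D$ is multiplication by $(1,\dots,r)$ plus the nilpotent operator $\hbar\sum u_i\partial_{s_i}$. So each $\widehat\cE/\m^j\widehat\cE$ is the sum of generalized eigenspaces of $D$ with eigenvalues $1,\dots,r$.

These eigenspaces are preserved by any operator on which $\operatorname{ad}_D$ is nilpotent. This applies to scalars. It also applies to $Y=q$ and $Y=T$. Indeed, $YD=D'Y$, where $D'$ is obtained from $D$ by shifting the $u_i$. Therefore $\operatorname{ad}_D^jY=(D-D')^jY$ is divisible by $\hbar^j$. In the limit we get a decomposition of $\widehat\cE$ into rank one summands preserved by $q$ and $T$. At $s=0$, the $k$-th summand has a generator of the stated shape.

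Reduction modulo $q$ maps $\widehat\cE$ to $\prod_l(\cR'/q_l)[[s,\hbar]]$, where $D$ acts as $(1,\dots,r)+\hbar\sum u_i\partial_{s_i}$. So the $k$-th summand maps into the $k$-th factor. At $s=0$, $e_l$ maps to the unit of the $l$-th factor. Hence $q_l$ divides $\rho_{kl}$.
\end{proof}

Write $\sigma(1+\rho)Q=\widetilde Q(1+\rho)$ with $\widetilde Q$ diagonal. Its entries give
\begin{equation}\label{ric}
Q_{kl}=\Big(Q_{kk}+\sum_{j\neq k}\sigma(\rho_{kj})Q_{jk}\Big)\rho_{kl}-Q_{ll}\,\sigma(\rho_{kl})-\sum_{j\ne k,l}\sigma(\rho_{kj})Q_{jl}
\end{equation}
for $k\neq l$.

\begin{lemma}\label{first}
We have $\cA=\cR^r$ and $\delta_k=\mu_kx^c$. In Lemma~\ref{split}, $\rho=O(\hbar^2)$.
\end{lemma}

\begin{proof}
We may assume $r>1$, so that (b) holds and $c\geq1$. Take $k\neq l$. Let $f$ be the coefficient of $\hbar$ in $\rho_{kl}$, and let $g$ be the coefficient of $\hbar^2$ in $\Phi_{kl}(z+\hbar,z)$. The off-diagonal entries of $Q$ are $O(\hbar^2)$. So (\ref{ric}) gives $(q_k-q_l)f=0$.

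Suppose $q_k=q_l$, put $L=L_l$, and set $t=1$. By the symmetry of $\Phi$,
\[\sigma(q_k)Q_{kk}=1-\frac{c_k\hbar}{2z}+O(\hbar^2).\]
So the coefficient of $\hbar^2$ in (\ref{ric}) gives, for real $z\neq0$,
\[\partial_z\big(|z|^\epsilon f\big)=-|z|^\epsilon g/\delta_k,\qquad\epsilon=(c_k-c_l)/2.\]
The function $f$ vanishes at the $L$ points of $V_l$. By Rolle's theorem on the two half-lines, the real and imaginary parts of $g/\delta_k$ each have at least $L-2$ nonzero real roots.

On the other hand, $\deg_tg\le L-3$ by Lemma~\ref{degphi}. Indeed, if $L\le N$ the degree is at most $c-2\le N-4$, and otherwise it is at most $(c-1)L/N<L/3-1$. So $g=0$. Then $|z|^\epsilon f$ is locally constant and has a zero, so $f=0$. Thus $\rho=O(\hbar^2)$, for either choice of $\cR'$.

Take $\cR'=\cR[t^{-1}]$. Then $T$ is diagonal modulo $\hbar^2$ in the basis $e_k$. So for $\alpha\in\cA$,
\[\iota^{-1}T\iota(\alpha)\equiv\big(\alpha-\hbar(\partial_t+a\partial_x)\alpha\big)\cdot\iota^{-1}T(1)\pmod{\hbar^2}.\]
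Since $\iota^{-1}T(1)\in\cA[[\hbar]]$ has constant term $q^a\varsigma$, and $\partial_x\alpha\in\cA$, we get $q^a\varsigma\,\partial_t\alpha\in\cA$. The element $q^a\varsigma$ is a unit modulo $t$, and $\cR^r/\cA$ is killed by a power of $t$. So $\partial_t\cA\subset\cA$.

Each idempotent of $\cR^r$, multiplied by a power of $t$, lies in $\cA$. Differentiating repeatedly, we find that the idempotent itself lies in $\cA$. So $\cA=\cR^r$, and by Lemma~\ref{dual} each $\delta_k$ is a unit of $\cR$.
\end{proof}

\section{on the decoupling of the sheets}\label{dec}

\begin{proposition}\label{decouple}
We have $\Phi_{kl}=0$ for $k\neq l$.
\end{proposition}

\begin{proof}
Let $I$ be the set of $k$ such that $\Phi_{kj}\ne0$ for some $j\neq k$, and suppose $I\ne\emptyset$. Then $r>1$, so $N\geq3c$ and $c\geq1$. Choose $l\in I$ with $L=L_l$ maximal, and put $C=(c-1)\max(1,L/N)$. Since $L\geq N-1$,
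\begin{equation}\label{LC}
L\geq3C+2.
\end{equation}
By Lemma~\ref{degphi}, $\deg_t\Phi_{kj}\le C$ for $k,j\in I$. In the polynomial case, note that $\Phi_{kj}(x,x)$ is $0$ or $\mu_kx^c$, so there is no term $t^c$.

Put $\xi=z/t$ and $\eta=\hbar/t$. We expand quantities of degree zero in $\C((\xi))[[\eta]]$. We write $\ord$ for the order at $\xi=0$, and a prime for $d/d\xi$. The shifts become
\[\sigma(\xi,\eta)=(\xi+\eta,\eta),\qquad\tau(\xi,\eta)=(\xi,\eta)/(1-\eta).\]
Define $E$ by
\[Q=(1+\eta/\xi)^{-c/2}\Delta^{-1}(1+E),\qquad\Delta=\operatorname{diag}(\sigma q_k).\]
The entries of $1+E$ are $\Phi_{kj}(z+\hbar,z)/\big(\mu_kz^{c/2}(z+\hbar)^{c/2}\big)$. So $E=O(\eta^2)$. In each entry of the $I\times I$ block of $E$, the coefficient of $\eta^i$ is $\xi^{-i}$ times a polynomial of degree at most $C$ in $\xi^{-1}$. Equation (\ref{Q}) becomes
\begin{equation}\label{comp}
\widehat S(1+E)=(1+\tau E)S,\qquad\widehat S=\tau(\Delta)\sigma(S)\Delta^{-1}.
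\end{equation}
As $E$ is block diagonal with respect to $I$ and its complement, (\ref{comp}) holds for the $I\times I$ blocks.

\smallskip\noindent{\it Step 1: two sheets are very close at $\xi=0$.}
Take $\rho$ from Lemma~\ref{split} with $\cR'=\cR$. Its $l$-th column is nonzero, because $l\in I$. Let $\kappa\geq2$ be the order of this column in $\eta$. The off-diagonal entries in the $l$-th columns of $E$ and $S$ are then $O(\eta^\kappa)$, and $S$ is diagonal modulo $\eta^2$.

Choose $k$ such that $\rho_{kl}=\rho_0\eta^\kappa+\cdots$ with $\rho_0\ne0$. As $q_l$ divides $\rho_{kl}$, we have $\ord\rho_0\le-\kappa-L$. Put $\Theta=\sigma(q_k/q_l)$. By (\ref{ric}),
\[E_{kl}\equiv\rho_{kl}-\Theta\,\sigma(\rho_{kl})\pmod{\eta^{\kappa+2}}.\]
Write $E_{kl}=\eta^\kappa(E_0+\eta E_1+\cdots)$. If $q_k=q_l$, then $E_1=-\rho_0'$ has order at most $-\kappa-1-L$, which is impossible. So $E_0=(1-q_k/q_l)\rho_0\ne0$, and $k\in I$. Put
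\[\ord E_0=-\kappa-d,\qquad j=\ord(q_k/q_l-1).\]
Then, by (\ref{LC}),
\begin{equation}\label{close}
0\le d\le C,\qquad j+d\geq L\geq3C+2,\qquad j>C.
\end{equation}

\smallskip\noindent{\it Step 2: a bound on the poles of $S$.}
In this step all matrices are $I\times I$ blocks. Fix an irrational $\nu>C$, and put $v(\xi)=1$ and $v(\eta)=1+\nu$. Consider the complete ring of series $\sum f_i(\xi)\eta^i$ with $v(f_i\eta^i)\to\infty$. The function $v$ is a valuation on it, and each nonzero element has a unique leading monomial. For a matrix, $v$ denotes the minimum over its entries.

We have $v(E)\geq2\nu-C>\nu$. So $Q$ is invertible over this ring, and so is each $\xi-b+i\eta$. By Lemma~\ref{frame}, the entries of $S$ lie in this ring. Note that
\[v(\sigma f-f)\geq v(f)+\nu,\qquad v(\tau f-f)>v(f)+\nu.\]
Equality holds in the first inequality unless the leading monomial of $f$ is a power of $\eta$.

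For $p,p'\in I$ we have $\widehat S_{pp'}=\Theta_{pp'}\sigma(S_{pp'})$, where $\Theta_{pp'}=\tau\sigma(q_p)/\sigma(q_{p'})$. Either $v(\Theta_{pp'}-1)$ is an integer less than $\nu$, or it exceeds $\nu$. In both cases, for $S_{pp'}\ne0$,
\begin{equation}\label{loss}
v(\widehat S_{pp'}-S_{pp'})\le v(S_{pp'})+\nu,
\end{equation}
unless the leading monomial of $S_{pp'}$ is a power of $\eta$.

By (\ref{comp}), $v(\widehat S)=v(S)$ and $v(\widehat S-S)>v(S)+\nu$. So (\ref{loss}) fails for an entry of least valuation. Its leading monomial is therefore a power of $\eta$, and $v(S)\geq0$.

Now let $v_0=\min_{p\ne l}v(S_{pl})$. For $p\neq l$, equation (\ref{comp}) gives
\[(\widehat S_{pl}-S_{pl})(1+E_{ll})=\tau(E_{pl})S_{ll}-S_{pl}E_{ll}+\sum_{p'\ne l}\big(\tau(E_{pp'})S_{p'l}-\widehat S_{pp'}E_{p'l}\big).\]
The right side has valuation at least $\min(\kappa\nu-C,\ v_0+2\nu-C)$. Apply (\ref{loss}) to an entry attaining $v_0$. Either $v_0+\nu\geq\kappa\nu-C$, or the leading monomial of the entry is $\eta^b$ with $b\geq\kappa$. In both cases $v_0\geq(\kappa-1)\nu-C$.

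Let $\nu$ tend to $C$. The coefficient of $\eta^{\kappa+i}$ in $S_{kl}$ then has order at least $-\kappa-i-(i+2)C$. The coefficient of $\eta$ in $S_{ll}$ has order at least $-1-C$. The constant term of $S_{ll}$ is $\varsigma_l$, which has order $0$ by (\ref{lag}). Writing $X=S_{kl}/S_{ll}=\eta^\kappa(X_0+\eta X_1+\cdots)$, we obtain
\begin{equation}\label{bound}
\ord X_0\geq-\kappa-2C,\qquad\ord X_1\geq-\kappa-1-3C.
\end{equation}

\smallskip\noindent{\it Step 3: the contradiction.}
Put $\theta=\log(q_k/q_l)=\theta_0\xi^j+\cdots$ and $Y=S_{kk}/S_{ll}=Y_0(1+\eta y+\cdots)$. The diagonal entries of (\ref{comp}) give $\widehat S_{pp}\equiv S_{pp}$ modulo $\eta^3$. Hence $\sigma Y/Y\equiv\Theta/\tau\Theta$ modulo $\eta^3$. Taking logarithms, we find
\[Y_0'/Y_0=-\xi\theta',\qquad y'=-\tfrac12\big((\xi+\xi^2)\theta'\big)'.\]
These are identities of rational functions. The coefficients of the $\hbar$-expansion of $Y$ are regular along $t=0$, because $T$ acts on $\cM$ and the $q_p$ are units there. So $y\to0$ as $\xi\to\infty$. By (\ref{qk}), $\theta'=O(\xi^{-3})$ at infinity. Thus
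\[y=-\tfrac12(\xi+\xi^2)\theta',\qquad\ord y\geq j.\]

The $(k,l)$ entry of (\ref{comp}), divided by $S_{ll}$, gives
\[\tau(\Theta)\,\sigma X-X\equiv\tau E_{kl}-YE_{kl}\pmod{\eta^{\kappa+2}}.\]
The coefficients of $\eta^\kappa$ and $\eta^{\kappa+1}$ are
\begin{align*}
(e^\theta-1)X_0&=(1-Y_0)E_0,\\
(e^\theta-1)X_1&=\kappa E_0+\xi E_0'-e^\theta X_0'+\big[(1-Y_0)E_1-Y_0yE_0-e^\theta(1+\xi)\theta'X_0\big].
\end{align*}
If $Y_0(0)\neq1$, then $\ord X_0=-\kappa-d-j$. By (\ref{bound}), $j+d\le2C$, contrary to (\ref{close}).

So $Y_0=1-\frac j{j+1}\theta_0\xi^{j+1}+\cdots$, and $X_0=\frac j{j+1}\xi E_0\,(1+O(\xi))$. Since $j>C$, each term in the square bracket has order greater than $\ord E_0$. The other three terms have the same leading term as
\[\Big(-d+\frac{j(\kappa+d-1)}{j+1}\Big)E_0=\frac{j(\kappa-1)-d}{j+1}\,E_0.\]
This coefficient is positive, as $\kappa\geq2$ and $j>d$. So $\ord X_1=-\kappa-d-j$. By (\ref{bound}), $j+d\le3C+1$, again contrary to (\ref{close}).
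\end{proof}

\section{from one sheet to the first Chern class --- the proofs of Theorems \ref{main} and \ref{almost}}\label{end}

\begin{proposition}\label{index}
Either $c=0$ and $\Phi=\mu$, or $c=1$ and $\Phi=\mu(x\otimes1+1\otimes x)$, where $\mu\in\C^*$.
\end{proposition}

\begin{proof}
Let the first sheet be the one containing $P_0$. Put
\[\varphi=\Phi_{11}(z+\hbar,z)/\mu_1,\qquad \psi=\varphi\cdot(z+\hbar)^{L_1-N-c}.\]
By Proposition~\ref{decouple}, $Q$ is diagonal, and
\[Q_{11}=\frac{\psi}{\lambda_1\prod_{b\in V_1}(z+\hbar-bt)}.\]
Let $T_{11}$ be the coefficient of $e_1$ in $Te_1$. It is a nonzero rational function of degree $Na$, and it lies in $\cR[[\hbar]]$. Since $T$ commutes with $q$,
\begin{equation}\label{cocycle}
\sigma T_{11}/T_{11}=\vartheta Q_{11}/Q_{11}.
\end{equation}
Reducing modulo $q$ and restricting to $P_0$, Proposition~\ref{shift}(3) gives
\begin{equation}\label{top}
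T_{11}|_{z=at}=[w_1]\cdots[w_n].
\end{equation}

We claim that $\varphi$ does not involve $t$. The left side of (\ref{cocycle}) has total multiplicity zero on each $\sigma$-orbit of irreducible polynomials. The orbits of $z$ and of the $z-bt$ are fixed by $\tau$. So the divisor of $\varphi$, taken modulo $\sigma$, is invariant under $\tau$.

Suppose an irreducible factor $f$ of $\varphi$ involves $t$. The only possible poles of $\varphi$ are at $z=0$ and $z=-\hbar$, so $\tau^jf=\sigma^if$ for some $j>0$ and some $i$. Then $f$ is a homogeneous polynomial in $jz-it$ and $\hbar$, with $i\neq0$. This contradicts $\varphi|_{\hbar=0}=z^c$, and the claim follows.

Therefore
\[\varphi=\prod_\beta(z+\beta\hbar)^{n_\beta},\qquad \sum_\beta n_\beta=c,\]
with $n_\beta\geq0$ for $\beta\ne0,1$. By the symmetry of $\Phi$, $n_\beta=n_{1-\beta}$. The function
\[\prod_{b\in V_1}\prod_{i=0}^{a-b-1}(z-bt-i\hbar)\ \Big/\ \prod_{i=1}^a\psi(z-i\hbar)\]
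has degree $Na$ and solves (\ref{cocycle}). The quotient of $T_{11}$ by it is $\sigma$-invariant, so it is a function of $\hbar/t$. The $\hbar$-expansion of this quotient is regular along $t=0$, so the quotient is constant. With $\hbar=1$, equation (\ref{top}) becomes
\begin{equation}\label{roots}
[w_1]\cdots[w_n]\,[a]^{L_1-N-c}\prod_\beta\prod_{i=1}^a(at-i+\beta)^{n_\beta}=\text{const}\prod_{b\in V_1\setminus\{a\}}[a-b].
\end{equation}

The roots of $[w]$ are the simple roots $i/w\in[0,1)$. Negative exponents in (\ref{roots}) can occur only for $[a]$ and for $\beta=0,1$. These factors have their roots in $[0,1]\cap\frac1a\Z$.

If $n_\beta>0$ for some $\beta\notin[0,1]$, then by symmetry we may take $\beta$ negative or nonreal. The root $1-\beta/a$ then cannot be matched in (\ref{roots}). So all $\beta$ that occur lie in $[0,1]$. Comparing orders at $t=1$ now gives $n_0=0$, and so $n_1=0$.

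Let $n_\beta>0$ with $0<\beta<1$. Each $(i-\beta)/a$ is a root of the right side of (\ref{roots}). So $\beta$ is rational, with denominator $d\geq2$. Since $(\Z/da)^\times\to(\Z/d)^\times$ is onto, one of these roots has denominator exactly $da$. Hence $da$ divides $a-b$ for some $b\in V_1\setminus\{a\}$. By (\ref{norm}), $d=2$ and $b=-a$. This root is then a simple root of the right side, so $n_\beta=1$. Hence either $c=0$, or $c=1$ and $\varphi=z+\hbar/2$.

If $c=0$, then $\Phi$ is a nonzero constant. If $c=1$, then $\Phi=y\otimes1+1\otimes y$ for some $y\in\cH^1$, and $y=\mu x$ on the first sheet, with $\mu\ne0$. There is no other sheet, since $\Phi_{1l}$ would be nonzero. On a component of $\Sigma$ where $x=0$, we have $2y=\delta=K\,dx/dq=0$. So $y=\mu x$.
\end{proof}

\begin{proposition}\label{count}
If $c=0$, there are $n+1$ fixed points. If $c=1$, there are at most $n+2$.
\end{proposition}

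\begin{proof}
Set $t=0$ and work in $QH=H^*(M;\C)[q^{\pm1}]$. Let $p$ be the class of a point, and let $d=\int_Mx^n\ne0$. Let $W\subset H^*(M;\C)$ be the orthogonal complement of the span of $1,x,\dots,x^n$. There are $n+1+\dim W$ fixed points. By Proposition~\ref{index}, $A_xW=0$. So $x*$ preserves $W$ and is nilpotent on it.

If $c=0$, then $x^{*(n+1)}=d\mu q$, and hence $W=0$.

If $c=1$, then $x^{*n}=d(p+\mu q)$ and $x*p=\mu qx$. Put $\epsilon=(\mu q-p)/2\mu q$. Then
\[x*\epsilon=0,\qquad 1-\epsilon=x^{*n}/2d\mu q.\]
So $\epsilon$ is an idempotent, $1-\epsilon$ kills $W$, and $\epsilon*QH=(\C\epsilon\oplus W)[q^{\pm1}]$. In particular, for $\alpha\in W$,
\[x\alpha=0,\qquad p*\alpha=-\mu q\alpha.\]

Let $0\neq\alpha\in W$ be homogeneous. Choose $\beta\in W$ of complementary degree with $\int_M\alpha\beta=1$. Then $\alpha*\beta$ is a nonzero multiple of $q\epsilon$. So $\alpha$ is a unit of $\epsilon*QH$, and $W$ has dimension at most one in each degree.

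If $\dim W\geq2$, then by Poincar\'e duality we can choose $\alpha$ with $2\deg\alpha<n$. Then $\alpha^2=\alpha*\alpha$ is a nonzero element of $W$. Apply the second identity of (\ref{wdvv}) to $p$. Since $A_\alpha p=-\mu\alpha$, we get $\mu\alpha^2\in xH^*(M;\C)$. This space is spanned by powers of $x$, so it meets $W$ only in $0$. This contradiction shows that $\dim W\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{index} and \ref{count}, either $N=n+1$ and there are $n+1$ fixed points, or $N=n$ and there are $n+1$ or $n+2$ fixed points. These conclusions are unaffected by the changes made to achieve (\ref{norm}). With $n+1$ fixed points, $M$ is standard by \cite[Theorems 1--3]{L2}. With $n+2$ fixed points, it is standard by \cite[Theorems 1 and 2]{L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
By \cite{L}, $n$ is even, so $n\geq4$, and (2) is equivalent to (3). Condition (1) says that there are fewer than $2N$ fixed points, so it implies (4) by Theorem~\ref{main}. A standard manifold with $n+2$ fixed points has $N=n$, so (4) implies (2). Finally, (2) implies (1) because $n\geq4$.
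\end{proof}

\end{document}
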